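\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\tR{{\tilde R}}
\def\tX{{\tilde X}}
\def\tD{{\tilde D}}
\def\cO{{\mathcal O}}
\def\cP{{\mathcal P}}
\def\cQ{{\mathcal Q}}
\def\cX{{\mathcal X}}
\def\fB{{\mathfrak B}}
\def\fF{{\mathfrak F}}
\def\fG{{\mathfrak G}}
\def\fL{{\mathfrak L}}
\def\fM{{\mathfrak M}}
\def\fR{{\mathfrak R}}
\def\fb{{\mathfrak b}}
\def\fc{{\mathfrak c}}
\def\fp{{\mathfrak p}}
\def\fr{{\mathfrak r}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
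\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\tr}{tr}

\title[Differential operators of surfaces]{Noetherian properties of rings of
differential operators of surfaces with smooth normalization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the ring of differential operators of a reduced affine surface
with smooth normalization, in characteristic zero.
First we give necessary and sufficient conditions for this ring to be right
Noetherian, and for it to be left Noetherian, in terms of the way the surface
is glued from its normalization.
Next we prove that either property implies finite generation.
Finally we show that the three properties satisfy no other relation.
In particular, we obtain a Cohen--Macaulay surface whose ring of differential
operators is left but not right Noetherian.
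\end{abstract}

\maketitle

\section{Introduction}

We work over an algebraically closed field $K$ of characteristic zero.
For a finitely generated commutative $K$-algebra $R$, we write $D(R)$ for
Grothendieck's ring of differential operators \cite{EGA}.
We determine when $D(R)$ is right Noetherian, and when it is left Noetherian,
for all reduced $R$ of pure dimension two with regular normalization.

The ring $D(R)$ is Noetherian and finitely generated for regular $R$, and it
has neither property for the cubic cone \cite{BGG}.
Dimension one is completely understood.
Muhasky \cite{Muhasky} and Smith--Stafford \cite{SS} settled the case of
curves. Chamarie--Musson \cite{CM} proved that, whenever $\dim R\leq 1$, the
ring $D(R)$ is right Noetherian and finitely generated, and that it is left
Noetherian exactly when $R$ has an Artinian quotient ring.

The proofs for curves compare $R$ with its normalization $\tR$, so the natural
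next case is that of a surface with $\tR$ regular.
Hart--Smith \cite{HS} showed that $D(R)$ is then Morita equivalent to $D(\tR)$
if $R$ is Cohen--Macaulay and the normalization map is injective; see
\cite{BN} for higher dimensions.
If the singular locus is finite and nonempty, then $D(R)$ is right but not left
Noetherian \cite[\S 7]{SS}.
Varieties glued along divisors have been treated in the presence of a torus
action, by Tripp \cite{Tripp} for Stanley--Reisner rings and by
Saito--Takahashi \cite{ST} for affine semigroup algebras.
In each of these families $D(R)$ is always right Noetherian, and it is
remarked in \cite{ST} that the right Noetherian property tends to hold more
readily than the left one.

The picture for general gluings is different.
Let $C$ be the normalization of the curve along which $\Spec R$ has at least
two branches, and let $\Gamma$ be the normalization of the curve above it in
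$\Spec\tR$. In Section \ref{sec:data} we define the following conditions,
without reference to differential operators.
\begin{enumerate}
\item[(I)] The subspace system formed by the branches along $C$ is constant.
\item[(U)] The ramification index of $\Gamma\to C$ is constant on each fiber.
\item[(P$^\pm$)] Certain lattices $F^\pm$ on the branches admit projections
compatible with the gluing.
\end{enumerate}
Given (I) and (U), each of (P$^+$) and (P$^-$) amounts to the solvability of
finitely many linear equations. We also define a subspace $R_{\min}$ of finite
codimension in the $S_2$-closure of $R$. Our main result
(Theorem \ref{thm:main}) is
\begin{align*}
\text{$D(R)$ is right Noetherian}&\iff\text{(I), (U), (P$^+$)},\\
\text{$D(R)$ is left Noetherian}&\iff
\text{(I), (U), (P$^-$), and $R_{\min}\subseteq R$}.
\end{align*}
We also prove that either property forces $D(R)$ to be finitely generated, and
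that (I) alone does so when $R$ is Cohen--Macaulay (Theorem \ref{thm:fg}).
We do not obtain a necessary and sufficient condition for finite generation.

Condition (P$^-$) does not imply (P$^+$). This yields a Cohen--Macaulay
subalgebra $R\subseteq K[x,y]$ such that $D(R)$ is \emph{left but not right
Noetherian} (Example \ref{ex:left}). As far as we know, no such finitely
generated algebra was known, and by \cite{CM} none exists in smaller dimension.
For $R=K[x^3+x^2]+yK[x,y]$, the ring $D(R)$ is finitely generated but
Noetherian on neither side, and for another surface normalized by the plane it
is not finitely generated. Thus exactly five of the eight combinations of the
three properties occur in our class (Theorem \ref{thm:five}).

Several ideas are taken from earlier work.
The comparison with $D(\tR)$ comes from \cite{SS}, and the use of global
dimension two from \cite{HS}. The idealizer criterion goes back to Robson
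\cite{Robson}. We use it in the form of Rogalski \cite{Rogalski}, as Reynolds
\cite{Reynolds} did for the idealizers of cuspidal plane curves.
Primary decomposable subspaces, and the subspace system of a curve singularity,
are due to Cannings--Holland \cite{CH1,CH2}.
Uniform ramification appears in Knop's classification of graded cofinite
subalgebras of rings of differential operators \cite{Knop}.

Section \ref{sec:data} introduces the gluing data.
Section \ref{sec:rings} identifies a factor ring of the ring of differential
operators with a ring of matrix differential operators on $\Gamma$, and
Section \ref{sec:reduction} reduces the problem to two modules over that ring.
Section \ref{sec:CM} treats Cohen--Macaulay surfaces, and Section
\ref{sec:general} the general case.
Finite generation is the subject of Section \ref{sec:fg}, and Section
\ref{sec:examples} contains special cases and examples.

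\section{Gluing Data}
\label{sec:data}

Let $R$ be a reduced finitely generated $K$-algebra of pure dimension two
whose normalization $\tR$ is regular. Put $X:=\Spec R$ and $\tX:=\Spec\tR$.

Fix a non-zero-divisor $g\in R$ with $g\tR\subseteq R$.
A component of $\tX$ on which $g$ is invertible is a smooth connected
component of $X$, and we discard it.
By Noether normalization we can fix $z\in R$ such that $\tR/g\tR$ is a finite
$K[z]$-module. This module is torsion-free, since $\tR/g\tR$ is Cohen--Macaulay
of pure dimension one. Our results hold for any choice of $g$ and $z$.
\emph{The letter $h$ always denotes a nonzero element of $K[z]$.}
Put $k:=K(z)$, and let the subscript $k$ denote localization at all $h$. Then
\begin{equation}
\label{eq:intersection}
\tR=\tR_k\cap\tR[g^{-1}].
\end{equation}

The $g$-adic completion of $\tR_k$ has the form $\ell_0[[\eta]]$, where
$\ell_0$ is the integral closure of $k$ in it, a finite product of finite
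field extensions of $k$. Consider the finite-dimensional $k$-algebras
$$
\fR:=R_k/g\tR_k\ \subseteq\ \fB:=\tR_k/g\tR_k .
$$
The subalgebras $\ell_0\subseteq\fB$ and $\kappa_0:=\ell_0\cap\fR\subseteq\fR$
are complements to the nilradicals.
Let $\fL^+:=\ell_0\fR$, and let $\fL^-$ be the largest $\ell_0$-submodule of
$\fB$ contained in $\fR$. We denote by
$$
L^-\subseteq R_2\subseteq L^+
$$
the inverse images in $\tR$ of $\fL^-\subseteq\fR\subseteq\fL^+$.
Then $R_2/R$ is the largest submodule of finite length of $\tR/R$.
Hence $R_2$ is the $S_2$-closure of $R$, and $R=R_2$ if and only if $R$ is
Cohen--Macaulay. Set
$$
\fF:=\fL^+/\fL^-,\qquad \fG:=\fR/\fL^-\subseteq\fF,\qquad
F:=L^+/L^-\subseteq\fF .
$$

Each field factor of $\kappa_0$ corresponds to a curve in $X$, and the rank $b$
of $\ell_0$ over it is the number of branches of $X$ along that curve.
If $b=1$, then the corresponding part of $\fF$ is zero.
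Let $\kappa$ be the product of the factors with $b\geq 2$, and let $\ell$ be
the corresponding factor of $\ell_0$. Thus $\fF$ is an $\ell$-module, and $\fG$
is a $\kappa$-submodule. The integral closures of $K[z]$ in $\ell$ and $\kappa$
are the coordinate rings $\cO(\Gamma)$ and $\cO(C)$ of smooth affine curves,
possibly disconnected or empty. We have finite maps $\Gamma\to C$ and
$\nu:\Gamma\to\tX$.

\begin{lemma}
\label{lem:unit}
There are $\ell$-linear maps $\iota:\ell\to\fF$ and $\pi:\fF\to\ell$ with
$\pi\iota=1$, $\iota(\kappa)\subseteq\fG$, and $\pi(\fG)\subseteq\kappa$.
\end{lemma}

\begin{proof}
Reduction modulo the nilradical gives an $\ell_0$-linear map $\fB\to\ell$
sending $\fR$ onto $\kappa$. The image of $\fL^-$ is an ideal of $\ell$
contained in $\kappa$, and it is zero because $b\geq2$. This defines $\pi$.
Let $\iota$ be induced by the inclusion $\ell\subseteq\fL^+$.
\end{proof}

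Let $\fM$ be a finite $\ell$-module. A \emph{lattice} in $\fM$ is a
$K$-subspace $M$ such that $M_1\subseteq M\subseteq M_2$ for two finitely
generated $\cO(\Gamma)$-submodules $M_1,M_2$ spanning $\fM$.
For example, $F$ is a lattice in $\fF$.
The module $M_2/M_1$ is the direct sum of its primary components, indexed by
the points of $\Gamma$. Define lattices $M^-\subseteq M\subseteq M^+$ by
letting $M^-/M_1$ be the sum of the intersections of $M/M_1$ with these
components, and $M^+/M_1$ the sum of its projections to them. They do not
depend on $M_1$ and $M_2$. Following \cite{CH1}, we call $M$
\emph{decomposable} if $M^-=M^+$. A decomposable lattice is determined by its
closures $M_\gamma$ in the completions $\fM_\gamma$ ($\gamma\in\Gamma$).
The lattices $M^\pm$ are decomposable. We put
\begin{equation}
\label{eq:Rmin}
R_{\min}:=\{f\in R_2\,:\,f\bmod L^-\in F^-\}.
\end{equation}

The next constructions are made separately over each component of $C$.
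We suppress the component from the notation, and take products over all
components when necessary.
Let $\Omega$ be the splitting field of $\ell$ over $\kappa$, with Galois group
$H$, and let $Y\to C$ be the corresponding finite cover by a smooth curve.
The $b$ homomorphisms $i:\ell\to\Omega$ over $\kappa$ give maps $i:Y\to\Gamma$.
We have
$$
\fG_Y:=\Omega\otimes_\kappa\fG\ \subseteq\
\fF_Y:=\Omega\otimes_\kappa\fF=\bigoplus_i\fF_i,
\qquad \fF_i:=\Omega\otimes_{i,\ell}\fF .
$$
By a \emph{system} over a field we mean $b$ finite-dimensional vector spaces
together with a subspace of their direct sum. Systems are representations of
the star quiver with $b$ arms. A system is \emph{constant} if it is isomorphic
to the scalar extension of a system over $K$. Our first two conditions are the
following.
\begin{enumerate}
\item[(I)] The system $\fG_Y\subseteq\bigoplus_i\fF_i$ is constant.
\item[(U)] For each $c\in C$, all points of $\Gamma$ over $c$ have the same
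ramification index.
\end{enumerate}
The ramification index of $Y$ over $c$ is the least common multiple of those
of $\Gamma$. So, under (U), each $i:Y\to\Gamma$ is \'etale. For $y\in Y$ it then
identifies the completion $\Omega_y\otimes_\Omega\fF_i$ with $\fF_{i(y)}$.
Assuming (U), we can state the remaining conditions, one for each sign.
\begin{enumerate}
\item[(P$^\pm$)] For each $y\in Y$ there are $K$-linear projections $e_i$ of
$\fF_{i(y)}$ onto $F^\pm_{i(y)}$ such that $\bigoplus_ie_i$ maps
$\Omega_y\otimes_\Omega\fG_Y$ into itself.
\end{enumerate}

\section{Rings of Differential Operators}
\label{sec:rings}

We use the following facts about a smooth affine variety of pure dimension
$d\geq 1$ (see \cite{HTT,MR}).
Its ring of differential operators is a finitely generated algebra, and a
finite product of simple Noetherian domains of global dimension $d$. It has no
nonzero finite-dimensional module. Holonomic modules have finite length and
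finite-dimensional $\Ext$ groups, and holonomicity is preserved by derived
inverse images and by inverting a function. A module whose elements have finite
support is a direct sum of the delta modules of points (Kashiwara's theorem).
For $d=1$, a finitely generated module is holonomic if it is torsion, and
projective if it is torsion-free.

For subspaces $M,N$ of the total quotient ring of $R$, let $D(M,N)$ be the set
of differential operators of that ring which map $M$ into $N$, and let
$D(M):=D(M,M)$. For $M=R$ this agrees with the usual ring. Put $\tD:=D(\tR)$.
Likewise, for subspaces $M,N$ of two finite $\ell$-modules, $D(M,N)$ denotes
the set of $K$-linear differential operators between the $\ell$-modules which
map $M$ into $N$. If $M$ and $N$ are lattices and $\varphi$ is any differential
operator, then $h\varphi$ and $\varphi h$ lie in $D(M,N)$ for some $h$.

\begin{lemma}[cf.\ \cite{CH1}]
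\label{lem:lattice}
Let $M,N$ be lattices on a smooth affine curve with coordinate ring $\cO$,
finite over $K[z]$.
\begin{enumerate}
\item[{\rm (1)}] $D(M,N)\subseteq D(M^+,N^+)\cap D(M^-,N^-)$.
\item[{\rm (2)}] Every $K$-linear endomorphism of $h^{-1}\cO/h\cO$ preserving
the primary components is induced by a differential operator preserving
$h^{-1}\cO$ and $h\cO$.
\item[{\rm (3)}] If $M$ is decomposable, then $1\in D(\cO,M)D(M,\cO)$. Hence
$M=D(\cO,M)\cO=\{f: D(M,\cO)f\subseteq\cO\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For small $M_1$ and large $N_2$, a given operator induces a map
$M_2/M_1\to N_2/N_1$, which respects the primary components.

(2) After conjugation by $h$, the endomorphism is a differential operator of
the Artinian ring $\cO/h^2\cO$. It lifts because $\cO$ is smooth.

(3) Choose an $\cO$-submodule $M_0$, free over each component, with
$hM_0\subseteq M\subseteq h^{-1}M_0$. By (2), some operator $e$ induces a
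projection of $h^{-1}M_0/hM_0$ onto $M/hM_0$. Then $e\in D(h^{-1}M_0,M)$ and
$1-e\in D(M,hM_0)$. Hence $1=e+(1-e)$ factors through $h^{-1}M_0\oplus hM_0$.
\end{proof}

Put $P_\pm:=D(\tR,L^\pm)$ and $Q_\pm:=D(L^\pm,\tR)$.

\begin{lemma}[cf.\ \cite{HS}]
\label{lem:projective}
$P_\pm$ is a projective generator of the category of right $\tD$-modules, with
dual $Q_\pm$. In particular $1\in P_\pm Q_\pm$, the ring
$D(L^\pm)=P_\pm Q_\pm$ is Morita equivalent to $\tD$, and
$P_\pm\otimes_\tD\tR=L^\pm$.
\end{lemma}

\begin{proof}
We omit the sign. An $\ell_0$-linear projection $\varepsilon$ of $\fB$ onto
$\fL$ is a differential operator, so some $h\varepsilon$ lifts to an element
$a\in\tD$. Then $a,g\in P$, and $L=\{f\in\tR:(h-a)f\in g\tR\}$. Therefore
$P=\{x\in\tD:(h-a)x\in g\tD\}$ is isomorphic to the kernel of a map
$\tD^2\to\tD$. It is projective because $\tD$ has global dimension two, and it
is a generator because it contains $g$.

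The dual of $P$ is $P^*=\{x\in\tD g^{-1}:xP\subseteq\tD\}$, which contains $Q$.
Let $x\in P^*$ and $f\in L$. We have $hf\in a\tR+g\tR\subseteq P\tR$, and
$h^{-1}P\subseteq D(\tR_k,L_k)=P\tD_k$. Thus $f\in P\tR_k$, and
$xf\in\tR_k\cap\tR[g^{-1}]=\tR$. Hence $P^*=Q$. The other assertions follow
from the dual basis lemma.
\end{proof}

\begin{lemma}
\label{lem:stable}
$D(R)\subseteq D(R_2)\subseteq D(L^+)\cap D(L^-)$.
\end{lemma}

\begin{proof}
An operator $\theta$ in $D(R)$ or $D(R_2)$ preserves $R_k$ and $\tR[g^{-1}]$.
By \eqref{eq:intersection} it preserves $R_2$, and it remains to show that it
preserves $L^\pm_k$. Write $\theta$ as a polynomial in $\partial_z$ and
$\partial_\eta$ with coefficients in $\ell_0((\eta))$. Put $\theta_0:=\theta$
and $\theta_{j+1}:=[\theta_j,z]$. For $\lambda\in\ell_0$, the Leibniz rule gives
\begin{equation}
\label{eq:Leibniz}
\theta\lambda=\sum_j\frac{\partial_z^j(\lambda)}{j!}\,\theta_j,
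\qquad
\lambda\theta=\sum_j(-1)^j\,\theta_j\,\frac{\partial_z^j(\lambda)}{j!}.
\end{equation}
All $\theta_j$ preserve the closure of $R_k$ in $\ell_0[[\eta]]$. So $\theta$
preserves the $\ell_0$-span of this closure and its largest
$\ell_0$-submodule, as required.
\end{proof}

Consequently
$$
J:=D(L^+,L^-)=P_-Q_+
$$
is an ideal of $D(R_2)$, a right ideal of $D(L^+)$, and a left ideal of
$D(L^-)$. The ideal $Q_+hP_-$ of $\tD$ contains $hg$, and hence
\begin{equation}
\label{eq:QP}
Q_+hP_-=\tD\qquad\text{for all $h$.}
\end{equation}

Next we attach right $\tD$-modules to lattices. Let
$U:=\cO(\Gamma)\otimes_\tR\tD$ be the module of differential operators
$\tR\to\cO(\Gamma)$. For a finite $\ell$-module $\fM$, the space
$\fM\otimes_\ell U_k$ consists of the maps $\tR_k\to\fM$ given by finite sums
$f\mapsto\sum (\partial_z^m\partial_\eta^nf)|_{\eta=0}\,\mu_{mn}$ with
$\mu_{mn}\in\fM$. For a lattice $M$ put
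$$
T(M):=\{\tau\in\fM\otimes_\ell U_k\,:\,\tau(\tR)\subseteq M\}.
$$
If $M$ is an $\cO(\Gamma)$-module, then $T(M)=M\otimes_{\cO(\Gamma)}U$ is a
direct summand of some $U^n$.

\begin{lemma}
\label{lem:T}
Let $T:=P_+/P_-$. Then $T=T(F)$, and
$$
\Hom_\tD(T,U)=D(F,\cO(\Gamma)),\qquad \Hom_\tD(U,T)=D(\cO(\Gamma),F).
$$
\end{lemma}

\begin{proof}
Every differential operator $\tR_k\to\fB$ lifts to $\tD_k$. Hence
$T\subseteq T(F)\subseteq T_k=\fF\otimes_\ell U_k$.
Each element of $T_k/T$ is killed by some $h$ and by a power of $g$. Thus
$T(F)/T$ and $T_k/T(F)$ are direct sums of delta modules
$\delta=(\tR/\mathfrak m)\otimes_\tR\tD$. We have
$\Tor_1^\tD(\delta,\tR)=0$ and $\delta\otimes_\tD\tR=K$. So the maps
$$
F=T\otimes_\tD\tR\longrightarrow T(F)\otimes_\tD\tR\longrightarrow
T_k\otimes_\tD\tR=\fF
$$
are injective. The image of the second lies in $F$, so the first is bijective.
Therefore $(T(F)/T)\otimes_\tD\tR=0$, and $T(F)=T$.

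Since $\End_{\tD_k}(U_k)=\ell[\partial_z]$, a homomorphism $T(M)\to T(N)$ is the
composition with a differential operator $\varphi$ between the ambient
$\ell$-modules. For $M=F$ and $M=\cO(\Gamma)$ we have $T(M)\tR=M$. In these
cases $\varphi T(M)\subseteq T(N)$ if and only if $\varphi(M)\subseteq N$.
\end{proof}

\begin{proposition}
\label{prop:E}
$D(R_2)/J\simeq E:=\{\varphi\in D(F,F)\,:\,\varphi(\fG)\subseteq\fG\}$.
\end{proposition}

\begin{proof}
Lemma \ref{lem:stable} gives a homomorphism $D(R_2)\to E$ with kernel $J$.
Let $\varphi\in E$, and write $1=\sum p_jq_j$ with $p_j\in P_+$, $q_j\in Q_+$.
By Lemma \ref{lem:T}, the element $\varphi\circ(p_j\bmod P_-)$ of $T(F)$ lifts
to some $p_j'\in P_+$. Then $\sum p_j'q_j$ preserves $L^+$ and induces $\varphi$
on $F$. It preserves $R_2$, since $R_2/L^-=F\cap\fG$.
\end{proof}

\section{Reduction to Curves}
\label{sec:reduction}

In this section we show that the Noetherian properties of $D(R_2)$ are those of
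the right $E$-module $\cQ$ and the left $E$-module $\cP$ defined by
$$
\cQ:=D(F,\cO(\Gamma))=D(F^+,\cO(\Gamma)),\qquad
\cP:=D(\cO(\Gamma),F)=D(\cO(\Gamma),F^-).
$$
The second equality in each case follows from Lemma \ref{lem:lattice} (1).
This is the reason why $F^+$ governs the right side and $F^-$ the left side.

\begin{lemma}[cf.\ Proposition 2.1 in \cite{Rogalski}]
\label{lem:idealizer}
Let $B$ be a right Noetherian ring, $I$ a right ideal with $BI=B$, and $A$ a
subring containing $I$ as an ideal. Then $A$ is right Noetherian if and only
if $\Hom_B(B/I,N)=\{n\in N:nI=0\}$ is a Noetherian $A$-module for every finitely
generated right $B$-module $N$.
\end{lemma}

\begin{proof}
If $1=\sum b_jx_j$ with $x_j\in I$, then $B=\sum b_jA$. This gives the only-if
direction. Conversely, let $(N_j)$ be an increasing chain of right ideals of
$A$. The right ideals $N_jI$ of $B$ stabilize, say at $N'$. For large $j$ we
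have $N'\subseteq N_j$ and $N_j/N'\subseteq\Hom_B(B/I,B/N')$.
\end{proof}

\begin{lemma}
\label{lem:devissage}
If $\cQ$ is a Noetherian $E$-module, then so is $\Hom_\tD(T,N)$ for every
finitely generated right $\tD$-module $N$.
\end{lemma}

\begin{proof}
We may assume that $N$ is supported on $\nu(\Gamma)$, because $T$ is.
If $N\neq0$, let $\fp$ be an associated prime of the $\tR$-module $N$. Then $N$
contains a nonzero quotient of $(\tR/\fp)\otimes_\tR\tD$. If $\fp$ is maximal,
the latter module is holonomic. Otherwise it embeds in $U$, and its associated
graded module is a domain of dimension three, so that its proper quotients are
holonomic. By Noetherian induction, $N$ has a finite filtration whose factors
are holonomic or embed in $U$. Since $\Hom_\tD(T,-)$ is left exact and
$\Hom_\tD(T,U)=\cQ$, we may assume that $N$ is holonomic.

Then $\Hom_\tD(U,N)$ is a cohomology module of the inverse image of $N$ under
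$\nu$. It is therefore generated over $D(\Gamma)$ by finitely many elements
$u_j$. Let $M:=\cO(\Gamma)F$, and consider the exact sequence
$$
\Hom_\tD(T(M),N)\to\Hom_\tD(T,N)\to\Ext^1_\tD(T(M)/T,N).
$$
The module $T(M)/T$ is finitely generated with finite support, so the last term
is finite-dimensional. As $T(M)$ is a summand of some $U^n$, the image of the
first map lies in the Noetherian $E$-module $\sum_ju_j\cQ$. The lemma follows.
\end{proof}

\begin{proposition}
\label{prop:reduction}
$D(R_2)$ is right Noetherian if and only if $\cQ$ is a Noetherian $E$-module.
It is left Noetherian if and only if $\cP$ is a Noetherian $E$-module.
\end{proposition}

\begin{proof}
By \eqref{eq:QP}, Lemma \ref{lem:idealizer} applies to
$J\subseteq D(R_2)\subseteq D(L^+)$. Under the Morita equivalence, $D(L^+)/J$
corresponds to $T$. So $D(R_2)$ is right Noetherian if and only if
$\Hom_\tD(T,N)$ is Noetherian over $E$ for all finitely generated $N$. The case
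$N=U$ and Lemma \ref{lem:devissage} give the first assertion.

For the second, we use $J\subseteq D(R_2)\subseteq D(L^-)$. The left module
$D(L^-)/J$ corresponds to $Q_-/Q_+=T^\vee$, where
$(-)^\vee:=\Ext^1_\tD(-,\tD)$. This functor is a duality on finitely generated
torsion modules of projective dimension at most one. These include $T$ and $U$,
because $\cO(\Gamma)$ is a Cohen--Macaulay $\tR$-module. Hence
$\Hom_\tD(T^\vee,U^\vee)=\cP$.

The proof of Lemma \ref{lem:devissage} applies to $T^\vee$ and $U^\vee$.
Indeed, $U^\vee$ is induced from the invertible $\cO(\Gamma)$-module
$\Ext^1_\tR(\cO(\Gamma),\tR)$. For holonomic $N$, the $D(\Gamma)$-module
$\Hom_\tD(U^\vee,N)=\Tor_1^\tD(U,N)$ is holonomic. Finally, if $M_1\subseteq F$
is a lattice and an $\cO(\Gamma)$-module, then $T^\vee$ embeds in
$T(M_1)^\vee$ with a cokernel of finite support.
\end{proof}

\section{The Cohen--Macaulay Case}
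\label{sec:CM}

We now decide when $\cQ$ and $\cP$ are Noetherian.
We first fix some notation, which is used whenever (I) holds. Identify
$$
\fF_i=V_i\otimes_K\Omega,\qquad \fG_Y=W\otimes_K\Omega,\qquad
\text{where } W\subseteq V:=\bigoplus_iV_i .
$$
Let $\Lambda$ be the finite-dimensional algebra of the endomorphisms of $V$
which preserve $W$ and all $V_i$. Put
$$
F^0:=V\otimes_K\cO(Y).
$$
This is an $\cO(\Gamma)$-submodule and a lattice in the $\ell$-module $\fF_Y$.
For lattices $M,N$, each in $\fF$ or in $\fF_Y$, let $E(M,N)$ be the set of
elements of $D(M,N)$ which respect the subspaces $\fG$ and $\fG_Y$. Thus
$E=E(F,F)$. Put
$$
E^0:=E(F^0,F^0),\qquad E_1:=E(F^0,F),\qquad E_2:=E(F,F^0).
$$
The ring $E^0$ contains $\Lambda\otimes D(Y)$. By Lemma \ref{lem:lattice} (1),
$E_1=E(F^0,F^-)$ and $E_2=E(F^+,F^0)$.

The inclusion and the normalized trace exhibit $(\fF,\fG)$ as a direct summand
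of $(\fF_Y,\fG_Y)$, and the latter is a summand of a finite sum of copies of
the former. Clearing denominators, and using $D(Y)hD(Y)=D(Y)$, we obtain
\begin{gather}
\label{eq:alphabeta}
\text{$\alpha\beta\in K[z]\setminus\{0\}$ for some $\ell$-linear
$\alpha\in E_1$ and $\beta\in E_2$},\\
\label{eq:E2E1}
\text{$E_2hE_1=E^0$ for all $h$}.
\end{gather}

When (U) also holds, let $F_Y^\pm\subseteq\fF_Y$ be the decomposable lattice on
$Y$ whose closure at $y$ is $\bigoplus_iF^\pm_{i(y)}$. Condition (P$^\pm$) says
that this closure is the image of an idempotent in
$\Lambda\otimes\End_K(\Omega_y)$.

\subsection{Sufficiency}

In this subsection we assume (I) and (U).

\begin{lemma}
\label{lem:finite}
For every lattice $M$, the right $D(Y)$-module $D(F^0,M)$ and the left
$D(Y)$-module $D(M,F^0)$ are finitely generated.
\end{lemma}

\begin{proof}
Since $M$ lies between two projective $\cO(\Gamma)$-modules, we may take
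$M=\cO(\Gamma)$. For the finite \'etale map $i:Y\to\Gamma$, the differential
operators $\cO(Y)\to\cO(\Gamma)$ form the module $\tr\circ D(Y)$, and those
$\cO(\Gamma)\to\cO(Y)$ form the module $D(Y)\circ i^*$.
\end{proof}

\begin{lemma}
\label{lem:summand}
If {\rm (P$^\pm$)} holds, then $1\in E(F^0,F^\pm)E(F^\pm,F^0)$.
\end{lemma}

\begin{proof}
Choose $h$ with $hF^0\subseteq F^\pm_Y\subseteq h^{-1}F^0$. The idempotents at
the zeros of $h$ induce a projection of $h^{-1}F^0/hF^0$ onto $F^\pm_Y/hF^0$.
It lies in $\Lambda\otimes\End_K(h^{-1}\cO(Y)/h\cO(Y))$ and preserves the
primary components. By Lemma \ref{lem:lattice} (2) it lifts to some
$e\in\Lambda\otimes D(\Omega)$. Then $e\in E(h^{-1}F^0,F_Y^\pm)$ and
$1-e\in E(F_Y^\pm,hF^0)$, so the identity of $F^\pm_Y$ factors through two
copies of $F^0$. Finally, $F_Y^\pm$ is stable under $H$, with invariants
$F^\pm$. So the normalized trace is a retraction of $F_Y^\pm$ onto $F^\pm$.
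\end{proof}

\begin{remark}
Conversely, a projection of $h^{-1}F^0/hF^0$ as in this proof extends to the
idempotents required in (P$^\pm$). So (P$^\pm$) is a finite-dimensional linear
problem.
\end{remark}

\begin{proposition}
\label{prop:sufficient}
If {\rm (P$^+$)} holds, then $\cQ$ is Noetherian over $E$.
If {\rm (P$^-$)} holds, then $\cP$ is Noetherian over $E$.
\end{proposition}

\begin{proof}
Let $(N_j)$ be an increasing chain of submodules of $\cQ$. By Lemma
\ref{lem:finite}, the $D(Y)$-submodules $N_jE_1$ of $\cQ^0:=D(F^0,\cO(\Gamma))$
stabilize, say at $N$. For large $j$,
$$
NE_2\subseteq N_j\subseteq N^*:=\{q\in\cQ\,:\,qE_1\subseteq N\}.
$$
Since $\cQ=D(F^+,\cO(\Gamma))$, composition defines a map
$$
N^*\longrightarrow\Hom_{D(Y)}\bigl(E(F^0,F^+)/E_1,\ \cQ^0/N\bigr).
$$
By Lemma \ref{lem:summand}, its kernel lies in $NE_2$. The module
$E(F^0,F^+)/E_1$ is finitely generated and torsion, hence holonomic, so the
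target is finite-dimensional. Thus $N^*/NE_2$ is finite-dimensional, and the
chain stabilizes.

For a chain $(N_j)$ in $\cP$, let $N$ be the stable value of $E_2N_j$ in
$\cP^0:=D(\cO(\Gamma),F^0)$. Then
$E_1N\subseteq N_j\subseteq\{p\in\cP:E_2p\subseteq N\}$ for large $j$. The last
space maps to the finite-dimensional space
$\Hom_{D(Y)}(E(F^-,F^0)/E_2,\cP^0/N)$, with kernel in $E_1N$ by Lemma
\ref{lem:summand}.
\end{proof}

\subsection{Necessity}

For a system $M$ over a finite extension $\Omega'$ of $k$, let $E(M)$ be the
ring of the tuples of differential operators on its spaces $M_i$ which preserve
its subspace.

\begin{lemma}
\label{lem:HS}
If $M$ is absolutely indecomposable and not constant, then every Noetherian
left or right $E(M)$-module is finite-dimensional over $\Omega'$.
\end{lemma}

\begin{proof}
Choose bases of the $M_i$, and matrices $a,a'$ over $\Omega'$ such that the
subspace is the kernel of $a$ and the image of $a'$. Let
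$\tau_u:=\exp(u\partial_z):\Omega'\to\Omega'[[u]]$ be the Taylor homomorphism.
A tuple of differential operators can be written as
$$
\varphi(m)=\Res_{u=0}\Phi(u)\tau_u(m),
$$
where $\Phi$ is a block diagonal matrix over $\Omega'((u))$, unique modulo
$\Omega'[[u]]$. It lies in $E(M)$ if and only if
$\Theta(\Phi):=a\Phi\tau_u(a')$ has no pole. Multiplication by $u$ corresponds
to the locally nilpotent derivation $d:=[-,z]$ of $E(M)$.

By the Smith normal form of $\Theta$, the $\Omega'[[u]]$-module $E(M)$ is the
direct sum of a module of finite length and the divisible module $I$ formed by
the classes of the solutions of $\Theta(\Phi)=0$. Thus $I=d^nE(M)$ for all
large $n$. The identity
$\varphi\,d^n\psi=\sum_j(-1)^j\binom nj d^{\,n-j}\bigl((d^j\varphi)\psi\bigr)$
and its opposite show that $I$ is an ideal. The ring $E(M)/I$ is represented by
operators of bounded order, so it is finite-dimensional over $\Omega'$ on both
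sides. It suffices to prove that $I$ is nilpotent.

Let $\varphi_1,\dots,\varphi_n\in I$ be given by solutions
$\Phi_1,\dots,\Phi_n$. Put $v_j:=u_1+\dots+u_j$ and $v_0:=0$. Then
$$
\varphi_1\cdots\varphi_n(m)=\Res_{u_1=0}\cdots\Res_{u_n=0}
\Psi_1\cdots\Psi_n\,\tau_{v_n}(m),\qquad
\Psi_j:=\tau_{v_{j-1}}(\Phi_j)(u_j).
$$
Let $M^{(j)}$ be the scalar extension of $M$ to $\Omega'((u_1))\cdots((u_n))$
along $\tau_{v_j}$. The $M^{(j)}$ are indecomposable of the same dimension, and
$\Theta(\Phi_j)=0$ implies that $\Psi_j$ is a homomorphism
$M^{(j)}\to M^{(j-1)}$.

We claim that $M^{(j)}\not\simeq M^{(j-1)}$. Let $Y'$ be a curve with function
field $\Omega'$. Since $z+v_j$ and $z+v_{j-1}$ are algebraically independent
over $K$, the two embeddings define the generic point of $Y'\times Y'$. By the
Noether--Deuring theorem, an isomorphism would yield one between the two
pullbacks of $M$ to the function field of $Y'\times Y'$. Specializing one
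coordinate to a general closed point would show that $M$ is constant. This
proves the claim.

The Harada--Sai lemma \cite{HaradaSai} says that a composite of $2^r-1$
non-isomorphisms between indecomposable modules of length at most $r$ is zero.
Hence $\Psi_1\cdots\Psi_n=0$ for some $n$ depending only on $M$.
\end{proof}

\begin{proposition}
\label{prop:I}
If $\cQ$ or $\cP$ is Noetherian over $E$, then {\rm (I)} holds.
\end{proposition}

\begin{proof}
Suppose that $\cQ$ is Noetherian. Then $D(\fF,\ell)$ is Noetherian over
$E_k=\{\varphi\in D(\fF,\fF):\varphi(\fG)\subseteq\fG\}$, because each submodule
is generated by its intersection with $\cQ$. Choose a finite extension
$\Omega'$ of $\Omega$ over which our system becomes a direct sum $M'$ of
absolutely indecomposable systems. The right $E(M')$-module
$\Omega'\otimes_\kappa D(\fF,\ell)$ is Noetherian, since it is so over $E_k$.

Let $M$ be an indecomposable summand, with idempotent $\varepsilon$. Then
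$(\Omega'\otimes_\kappa D(\fF,\ell))\varepsilon$ is Noetherian over
$\varepsilon E(M')\varepsilon=E(M)$. It consists of all differential operators
$\bigoplus_iM_i\to\Omega'$, so it is infinite-dimensional over $\Omega'$.
By Lemma \ref{lem:HS}, $M$ is constant. Hence $M'$ is constant, and (I) follows
from the Noether--Deuring theorem. For $\cP$, the same argument applies to the
left module $D(\ell,\fF)\otimes_\kappa\Omega'$.
\end{proof}

\begin{proposition}
\label{prop:U}
If $\cQ$ or $\cP$ is Noetherian over $E$, then {\rm (U)} holds.
\end{proposition}

\begin{proof}
Let $D_0:=D(\Gamma)\cap\kappa[\partial_z]$, and let $D^m$ be the set of
operators of order at most $m$ in $D(\Gamma)$. With $\pi,\iota$ as in Lemma
\ref{lem:unit}, choose $h$ such that $h\pi\in\cQ$ and $\iota h\in\cP$. Then
$h\pi E\iota h\subseteq D_0$. If $\cQ$ is Noetherian, then
$D(\Gamma)h\pi\subseteq D^mh\pi E$ for some $m$. Composing with $\iota h$, and
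arguing in the same way for $\cP$, we obtain
\begin{equation}
\label{eq:bounded}
D(\Gamma)h^2\subseteq D^mD_0\qquad\text{or}\qquad
h^2D(\Gamma)\subseteq D_0D^m .
\end{equation}

Suppose that $\gamma,\gamma'$ lie over $c$, with ramification indices $r<r'$.
Let $w$ be a local parameter at $c$, and put $t:=w^{1/r}$, a formal parameter at
$\gamma$. Through its expansion at $\gamma$, the ring $D(\Gamma)$ acts on
Puiseux series in $w$. An element of $D_0$ acts as an element of
$K((w))[\partial_w]$, which is also its expansion at $\gamma'$. It therefore
preserves each $w^\lambda K((w))$, and it preserves
$$
w^{1/r'}K((w))\cap K[[w^{1/r'}]]=w^{1/r'}K[[w]].
$$
Write $w^{1/r'}=t^s$, where $s=r/r'$ is not an integer. Let $\xi$ be a vector
field on $\Gamma$ not vanishing at $\gamma$, and let $o$ be the $t$-order of
$h^2$.

The series $\xi^n(h^2t^s)$ has $t$-order $s+o-n$, whereas all elements of
$D^mD_0t^s$ have $t$-order at least $s-m$. This excludes the first inclusion in
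\eqref{eq:bounded}. Next put $\sigma:=s-r+n-o$. The coefficient of
$t^{s-r}=w^{1/r'-1}$ in $h^2\xi^n(t^\sigma)$ is nonzero. For large $n$, the
elements of $D^mt^\sigma$ have $t$-order at least $s$, so this coefficient
vanishes on $D_0D^mt^\sigma$. This excludes the second inclusion.
\end{proof}

\begin{lemma}
\label{lem:bimodule}
A bimodule which is holonomic over $D(Y)$ on one side, and finitely generated
over $E$ on the other, is zero.
\end{lemma}

\begin{proof}
The ring $E$ acts through the endomorphism algebra of a holonomic module, which
is finite-dimensional. So the bimodule is a finite-dimensional $D(Y)$-module.
\end{proof}

\begin{proposition}
\label{prop:P}
If $\cQ$ is Noetherian over $E$, then {\rm (P$^+$)} holds.
If $\cP$ is Noetherian over $E$, then {\rm (P$^-$)} holds.
\end{proposition}

\begin{proof}
We know that (I) and (U) hold. Scalar extension gives a homomorphism
$E\to\Lambda\otimes D(\Omega)$, whose image preserves $F_Y^\pm$.

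Suppose that $\cQ$ is Noetherian, and put
\begin{align*}
\cQ_Y&:=\{q\in V^*\otimes D(\Omega)\,:\,q(F_Y^+)\subseteq\cO(Y)\},\\
\cX&:=\{x\in\Lambda\otimes D(\Omega)\,:\,x(F^+_Y)\subseteq F^0\}
\ \subseteq\ V\otimes\cQ_Y .
\end{align*}
Since the maps $i$ are \'etale, we have
$\cQ_Y=\bigoplus_i\cO(Y)\otimes_{i,\cO(\Gamma)}\cQ$. (In each order, both sides
have the same completion at every point of $Y$.)
Hence $\cQ_Y$ and $\cX$ are Noetherian right $E$-modules. They are also finitely
generated left $D(Y)$-modules, and
$\Omega\otimes_{\cO(Y)}\cX=\Lambda\otimes D(\Omega)$.
Let $\fr$ be the radical of $\Lambda$. We apply Lemma \ref{lem:bimodule} to
$\cQ_Y/V^*\cX$, and to the $D(Y)$-torsion submodule of $\cX/\fr\cX$. We find
that $\cQ_Y=V^*\cX$, and that $\cX/\fr\cX$ is projective over $D(Y)$.

We claim that $\cX$ is a projective left $\Lambda\otimes D(Y)$-module.
The module $\cX/\fr\cX$ is projective over $(\Lambda/\fr)\otimes D(Y)$, which
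is a product of matrix rings over $D(Y)$. Since $\fr$ is nilpotent, there is a
surjection $\cX'\to\cX$ from a finitely generated projective module which is
bijective modulo $\fr$. After tensoring with $\Omega$ it splits, so its kernel
$N$ then satisfies $N=\fr N$ and vanishes. As $\cX'$ has no $\cO(Y)$-torsion, we
get $\cX'\simeq\cX$.

By the dual basis lemma, $1=\sum_jx_j^*x_j$, where $x_j\in\cX$,
$x_j^*\in\Lambda\otimes D(\Omega)$, and
$\cX x_j^*\subseteq\Lambda\otimes D(Y)$. Then
$\cQ_Yx_j^*(F^0)=V^*\cX x_j^*(F^0)\subseteq\cO(Y)$. By Lemma
\ref{lem:lattice} (3), $x_j^*(F^0)\subseteq F_Y^+$. For $y\in Y$, let $p$ be a
$K$-linear projection of $\Omega_y$ onto its valuation ring. Then
$$
\sum_jx_j^*\circ(1\otimes p)\circ x_j\ \in\ \Lambda\otimes\End_K(\Omega_y)
$$
is a projection onto the closure of $F_Y^+$. This proves (P$^+$).

If $\cP$ is Noetherian, we use instead
$\cP_Y:=\{q\in V\otimes D(\Omega):q(\cO(Y))\subseteq F_Y^-\}$ and
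$\cX:=\{x\in\Lambda\otimes D(\Omega):x(F^0)\subseteq F_Y^-\}$.
The same argument shows that $\cP_Y=\cX V$, and that $\cX$ is a projective right
$\Lambda\otimes D(Y)$-module. Write $1=\sum_jx_jx_j^*$ with $x_j\in\cX$ and
$x_j^*\cX\subseteq\Lambda\otimes D(Y)$. By Lemma \ref{lem:lattice} (3),
$F_Y^-=\cP_Y\cO(Y)=\cX F^0$, so $x_j^*(F_Y^-)\subseteq F^0$. Thus
$\sum_jx_j(1\otimes p)x_j^*$ is the required projection.
\end{proof}

Propositions \ref{prop:reduction}, \ref{prop:sufficient}, \ref{prop:I},
\ref{prop:U}, and \ref{prop:P} together give the following.

\begin{theorem}
\label{thm:CM}
$D(R_2)$ is right Noetherian if and only if {\rm (I), (U), (P$^+$)} hold.
It is left Noetherian if and only if {\rm (I), (U), (P$^-$)} hold.
\end{theorem}

\section{The General Case}
\label{sec:general}

In this section we compare $A:=D(R)$ with $A_2:=D(R_2)$.
Put $P:=D(R_2,R)$. This is a right ideal of $A_2$ and an ideal of $A$, and
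$A/P\subseteq\End_K(R_2/R)$ is finite-dimensional.
The conductor $\fc:=(R:R_2)$ has finite codimension in $R_2$, and
$g\in\fc\subseteq P$. The module $M:=A_2/P$ consists of $K$-linear maps
$R_2\to R_2/R$ that vanish on a power of $\fc$. Hence $M$ is an Artinian right
$R_2$-module.

\begin{lemma}
\label{lem:right}
$A$ is right Noetherian if and only if $A_2$ is. In that case $A_2$ is a
finitely generated right $A$-module.
\end{lemma}

\begin{proof}
The right $A$-module $A_2$ is isomorphic to the right ideal $gA_2$ of $A$.
This gives the only-if direction and the last assertion.

Suppose that $A_2$ is right Noetherian, and let $(N_j)$ be an increasing chain
of right ideals of $A$. Let $N$ be the stable value of $N_jP$. For large $j$,
$N_j/N$ lies in $N_0:=\{n\in A_2/N:nP=0\}$. The $A_2$-module $N_0A_2$ is
generated by finitely many elements of $N_0$. So it is a quotient of some $M^n$,
and it is Artinian over $R_2$. Since $N_0\fc=0$, the space $N_0$ is
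finite-dimensional.
\end{proof}

\begin{lemma}
\label{lem:left}
$A$ is left Noetherian if and only if $A_2$ is left Noetherian and $R$ contains
an $A_2$-submodule of finite codimension in $R_2$. In that case $A$ contains an
ideal of $A_2$ of finite codimension.
\end{lemma}

\begin{proof}
Suppose that $A$ is left Noetherian. The space
$\{m\in M:mg=0\}\simeq(A_2g\cap P)/Pg$ is a finitely generated left $A/P$-module,
and so it is finite-dimensional. The dual $M^*$ is a finitely generated module
over the $\fc$-adic completion $\hat R_2$, and we have shown that $M^*/gM^*$ has
finite length.

Let $\fb\subseteq\hat R_2$ be the annihilator of $M$. For each derivation $\xi$
of $\tR$ we have $g\xi\in A_2$. Hence $\fb$ is stable under $g\xi$, and so are
its minimal primes. A minimal prime not containing $g$ comes from a prime of a
complete local ring of $\tR$ which is stable under the partial derivatives, and
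which is therefore zero. The support of $M^*$ would then have dimension two,
which is impossible. So a power of $g$ lies in $\fb$, and $M$ is
finite-dimensional.

It follows that $A_2/A$ is finite-dimensional, and that $A_2$ is left
Noetherian. The annihilator $I$ of $M$ in $A_2$ is an ideal of finite
codimension contained in $P$, and $IR_2$ is a submodule as required.

Conversely, let $N\subseteq R$ be such a submodule, and let $I\subseteq A$ be the
annihilator of $R_2/N$ in $A_2$. For an increasing chain $(N_j)$ of left ideals
of $A$, let $N'$ be the stable value of $A_2N_j$. Then
$IN'\subseteq N_j\subseteq N'$ for large $j$, and $N'/IN'$ is
finite-dimensional.
\end{proof}

\begin{lemma}
\label{lem:Rmin}
Under {\rm (I), (U), (P$^-$)}, the space $R_{\min}$ of \eqref{eq:Rmin} is the
smallest $A_2$-submodule of finite codimension in $R_2$.
\end{lemma}

\begin{proof}
It is such a submodule, because $E$ preserves $F^-$. Let $N$ be another one.
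The annihilator of $R_2/N$ contains some $h$, and hence it contains $JhJ=J$, by
\eqref{eq:QP}. Thus $N\supseteq JR_2=P_-\tR=L^-$. In the same way,
\eqref{eq:E2E1} shows that $N/L^-\supseteq E_1E_2(F\cap\fG)$.
Now $E_2(F\cap\fG)$ is a $D(Y)$-submodule of $W\otimes\cO(Y)$ spanning
$\fG_Y$, so it equals $W\otimes\cO(Y)$. By Lemma \ref{lem:summand},
\[
F^-\cap\fG\subseteq E_1E(F^-,F^0)(F^-\cap\fG)
\subseteq E_1(W\otimes\cO(Y))\subseteq N/L^-.\qedhere
\]
\end{proof}

Combining the three lemmas with Theorem \ref{thm:CM}, we obtain the main result.

\begin{theorem}
\label{thm:main}
Let $R$ be a reduced finitely generated $K$-algebra of pure dimension two with
regular normalization.
\begin{enumerate}
\item[{\rm (1)}] $D(R)$ is right Noetherian if and only if
{\rm (I), (U)}, and {\rm (P$^+$)} hold.
\item[{\rm (2)}] $D(R)$ is left Noetherian if and only if
{\rm (I), (U)}, and {\rm (P$^-$)} hold and $R_{\min}\subseteq R$.
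\end{enumerate}
\end{theorem}

\section{Finite Generation}
\label{sec:fg}

\begin{lemma}
\label{lem:context}
Let $A,B$ be algebras linked by a Morita context with bimodules ${}_AP_B$ and
${}_BQ_A$, such that $QP=B$. Suppose that $P$ and $Q$ are finitely generated over
$B$. If $B$ and $A/PQ$ are finitely generated algebras, then so is $A$.
\end{lemma}

\begin{proof}
Write $1=\sum_lq_lp_l$, and extend the $p_l$ and the $q_l$ to finite generating
sets of $P$ and $Q$. Consider the elements $pxq$, with $p,q$ in these sets and
$x$ equal to $1$ or a generator of $B$. Since
$pxx'q=\sum_l(pxq_l)(p_lx'q)$, they generate a subalgebra containing $PQ$.
\end{proof}

\begin{proposition}
\label{prop:fg}
If {\rm (I)} holds, then $D(R_2)$ is finitely generated.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:context}, \eqref{eq:QP}, and Proposition \ref{prop:E}, it
suffices to treat $E$. We apply Lemma \ref{lem:context} to $E$, $E^0$, $E_1$,
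$E_2$, using \eqref{eq:E2E1}.

Let $Y^\circ\subseteq Y$ be the locus where $Y\to C$ is \'etale. An element of
$E^0$ is a differential operator over $\kappa$ preserving $F^0$, so it lies in
$\End_K(V)\otimes(D(Y^\circ)\rtimes H)$. This $D(Y)$-bimodule corresponds to a
holonomic module on $Y\times Y$, namely a finite sum of localizations of the
delta modules along the graphs of the elements of $H$. Hence $E^0$ is a finitely
generated $D(Y)$-bimodule, and so a finitely generated algebra.

Let $h=\alpha\beta$ be as in \eqref{eq:alphabeta}. Then
$hE_1\subseteq\alpha E^0$ and $E_2h\subseteq E^0\beta$.
The right $D(Y)$-module $E_1/hE_1$ embeds in the module of $K$-linear maps
$F^0\to F/hF$ vanishing on some $h^nF^0$.
The left $D(Y)$-module $E_2/E_2h$ embeds in
$\Hom_K(h^{-1}F/F,\,F^0[h^{-1}]/F^0)$.
Both targets are finite sums of delta modules. So $E_1$ and $E_2$ are finitely
generated over $E^0$.

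Finally, $E/hE$ consists of maps $F\to F/hF$ vanishing on some $h^nF$, so it is
an Artinian right $K[z]$-module. Its quotient $E/E_1E_2$ is killed by $h$, and
is therefore finite-dimensional.
\end{proof}

\begin{theorem}
\label{thm:fg}
$D(R)$ is a finitely generated $K$-algebra in each of the following cases.
\begin{enumerate}
\item[{\rm (1)}] $R$ is Cohen--Macaulay and satisfies {\rm (I)}.
\item[{\rm (2)}] $D(R)$ is left or right Noetherian.
\end{enumerate}
\end{theorem}

\begin{proof}
Case (1) is Proposition \ref{prop:fg}. In case (2) we use the notation of
Section \ref{sec:general}. By Theorem \ref{thm:main} and Proposition
\ref{prop:fg}, the algebra $A_2$ has finitely many generators $x_s$.

Let $A$ be right Noetherian. By Lemma \ref{lem:right}, $A_2=\sum_ja_jA$ for
finitely many $a_j$, with $a_1=1$. Write $x_sa_j=\sum_la_lc_{sjl}$, and let $B$
be the subalgebra of $A$ generated by the $c_{sjl}$. Then $A_2=\sum_ja_jB$.
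If $p_1,\dots,p_n$ generate the right ideal $P$ of $A_2$, then
$P=\sum p_ma_jB$, where $p_ma_j\in P\subseteq A$. Since $A/P$ is
finite-dimensional, $A$ is finitely generated.
If $A$ is left Noetherian, we argue on the other side, with the ideal given by
Lemma \ref{lem:left} in place of $P$.
\end{proof}

\section{Special Cases and Examples}
\label{sec:examples}

The conditions become simple when there are few branches, or when the gluing
involves no derivatives.

\begin{corollary}
\label{cor:special}
\begin{enumerate}
\item[{\rm (1)}] If $C$ is empty, then $D(R)$ is right Noetherian, and it is
left Noetherian if and only if $R$ is Cohen--Macaulay.
\item[{\rm (2)}] Condition {\rm (I)} holds over each component with $b\leq3$.
\item[{\rm (3)}] Over a component with $b=2$, condition {\rm (U)} holds, and
$\fG_Y$ is the graph of an isomorphism $\fF_1\simeq\fF_2$. Condition
{\rm (P$^\pm$)} holds there if and only if this isomorphism matches the two
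lattices $F^\pm_{i(y)}$ for every $y$.
\end{enumerate}
\end{corollary}

\begin{proof}
In (1) we have $F=0$ and $R_{\min}=R_2$. In (2) the star quiver is of Dynkin
type, so all its representations are defined over $K$. For (3), note that
$\fG_Y$ projects onto each $\fF_i$ and meets each $\fF_i$ trivially, by the
definition of $\fL^\pm$. The map $e_1\oplus e_2$ preserves the graph exactly when
the isomorphism intertwines $e_1$ and $e_2$.
\end{proof}

\begin{corollary}
\label{cor:seminormal}
Let $R$ be seminormal. For $\gamma\in\Gamma$, let $\cO_\gamma$ be the complete
local ring of the corresponding branch of the curve $\nu(\Gamma)$, and let
$f_\gamma$ be an equation of the other branches through $\nu(\gamma)$.
\begin{enumerate}
\item[{\rm (1)}] $D(R)$ is right Noetherian if and only if {\rm (U)} holds and,
for each $y\in Y$, the $b$ subrings $\cO_{i(y)}$ of $\Omega_y$ coincide.
\item[{\rm (2)}] $D(R)$ is left Noetherian if and only if {\rm (U)} holds,
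$R_{\min}\subseteq R$, and, for each $y\in Y$, the $b$ subspaces
$f_{i(y)}\cO_{i(y)}$ of $\Omega_y$ coincide.
\end{enumerate}
In particular, if $D(R)$ is left Noetherian, then it is right Noetherian.
\end{corollary}

\begin{proof}
The conductor of $R$ is a radical ideal of $\tR$. Hence $\fF=\ell$,
$\fG=\kappa$, and $F$ is the coordinate ring of $\nu(\Gamma)$. So $\fG_Y$ is the
diagonal of $\Omega^b$, $F^+_\gamma=\cO_\gamma$, and
$F^-_\gamma=f_\gamma\cO_\gamma$. Projections preserve the diagonal exactly when
they are equal. The last assertion holds because $\cO_\gamma$ is the ring of
multipliers of $f_\gamma\cO_\gamma$.
\end{proof}

To construct examples, take $g,z\in K[x,y]$ with $K[x,y]/(g)$ finite over
$K[z]$, and a $k$-subalgebra $\fR\subseteq\fB$. The inverse image $R$ of $\fR$
is a finitely generated Cohen--Macaulay domain with normalization $K[x,y]$.

\begin{example}
\label{ex:left}
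Let $R$ be the set of $f\in K[x,y]$ such that
\begin{gather*}
f(x,0)=f(-x,0),\\
f(1,y)=f(2,y),\qquad f_x(1,y)=f_x(2,y),\\
f(-1,y)=f(-2,y),\qquad f_x(-1,y)=f_x(-2,y)=0.
\end{gather*}
Put $q:=(x^2-1)^2(x^2-4)^2$. We take $g=yq$ and $z=y+q$. The curve $C$ has three
components, each with $b=2$. With $B:=\{f\in K[x]:f'(-1)=f'(-2)=0\}$, we have
$L^+=B[y]$ and $L^-=yqK[x,y]$.

The lattice $F^-$ is $qK[x]$ on the line $y=0$. It is $yK[y]\oplus yK[y](x-a)$ on
the lines $x=a$ for $a=1,2$, and $yK[y]$ on the lines $x=-1$ and $x=-2$.
These lattices are matched by the gluing, so (P$^-$) holds by Corollary
\ref{cor:special} (3).
On the line $y=0$, the lattice $F^+$ is $B$. Its closure is $K[[t]]$ at $x=1$ and
$K+t^2K[[t]]$ at $x=-1$, so (P$^+$) fails.
Hence \emph{$D(R)$ is left Noetherian and not right Noetherian.}
The same is true of $D(R[x_1,\dots,x_n])$, which is an iterated Ore extension of
$D(R)$ and is free over it. This gives examples in every dimension at least two.
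\end{example}

\begin{example}
\label{ex:ramified}
Let $R=K[x^3+x^2]+yK[x,y]$, with $g=y$ and $z=x^3+x^2$. Here $b=3$, so (I) holds.
The points $x=0$ and $x=-1$ over $z=0$ have ramification indices $2$ and $1$, so
(U) fails. Thus $D(R)$ is finitely generated, but neither left nor right
Noetherian.
\end{example}

\begin{example}
\label{ex:notfg}
Let $\varepsilon:=\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$.
Let $R$ be the set of $f\in K[x,y]$ such that
$$
f\equiv a(x)+c_i(x)(y-i)^2+d_i(x)(y-i)^3\mod (y-i)^4\qquad(i=1,\dots,5),
$$
where $a$ does not depend on $i$, and the vectors $w_i:={}^t(c_i,d_i)$ satisfy
\begin{equation}
\label{eq:five}
w_3=w_1+w_2,\qquad w_4=w_1+\varepsilon w_2,\qquad w_5=w_1+x\varepsilon w_2 .
\end{equation}
We take $g=\prod_i(y-i)^4$ and $z=x$. The system is the direct sum of the
diagonal $k\subseteq k^5$ and the system $M$ defined by \eqref{eq:five}.
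Since $w_1$ and $w_2$ are independent, there is no nonzero differential
homomorphism from $M$ to the diagonal system. Restriction therefore gives a
surjective homomorphism $E_k=kE\to E(M)$.

By \eqref{eq:five}, the five components of an element of $E(M)$ are equal, and
they commute with $\varepsilon$ and $x\varepsilon$. Hence
$$
E(M)\simeq k\oplus k[\partial_x]\varepsilon .
$$
For each $n$, the elements of order at most $n$ form a proper subring containing
$k$. So $E$ is not finitely generated, and neither is $D(R)$.
\end{example}

\begin{theorem}
\label{thm:five}
For surfaces with smooth normalization, the only relations among the properties
``left Noetherian'', ``right Noetherian'', and ``finitely generated'' of $D(R)$
are that each of the first two implies the third. The five remaining
combinations all occur for domains with normalization $K[x,y]$.
\end{theorem}

\begin{proof}
The implications are Theorem \ref{thm:fg}. The combinations are realized by
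$K[x,y]$, by $K+(x,y)^2$ (Corollary \ref{cor:special} (1), or \cite[\S7]{SS}),
and by Examples \ref{ex:left}, \ref{ex:ramified}, and \ref{ex:notfg}.
\end{proof}

The criterion also covers Cohen--Macaulay surfaces whose normalization is a
finite quotient of a smooth surface, as happens for affine semigroup algebras of
dimension two. Note that the definitions of $\fR$ and $\fL^\pm$, and Lemma
\ref{lem:stable}, use only the normality of $\tR$.

\begin{proposition}
Let $R$ be a Cohen--Macaulay finitely generated domain of dimension two. Suppose
that $\tR=S^G$, where $S$ is a regular finitely generated domain and $G$ is a
finite group acting freely on $\Spec S$ outside finitely many points.
Let $\ell_S$ be the analogue of $\ell_0$ for $S$, and let $R^\sharp\subseteq S$
be the inverse image of the subalgebra $\fR+\ell_S\fL^-$ of $S_k/gS_k$.
Then $R^\sharp$ has normalization $S$, and $D(R)$ is right (left) Noetherian if
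and only if $D(R^\sharp)$ is.
\end{proposition}

\begin{proof}
The ring $R^\sharp$ contains $K[z]+gS$, so its normalization is $S$. We have
$S_k/gS_k=\ell_S\otimes_{\ell_0}\fB$, and hence $(R^\sharp)^G=R$.
An operator in $D(R)$ lifts to a $G$-invariant operator on $S[g^{-1}]$, because
$S$ is \'etale over $\tR$ in codimension one. By Lemma \ref{lem:stable} and
\eqref{eq:Leibniz}, applied to $\lambda\in\ell_S$, the lift preserves
$R^\sharp_k$, and hence $R^\sharp$. Thus $D(R)=D(R^\sharp)^G$.
In characteristic zero, a domain is right (left) Noetherian if and only if its
fixed ring under a finite group is. One direction follows by averaging, and the
other is the theorem of Farkas--Snider \cite{FS}.
\end{proof}

We end with the one implication that our examples leave open in general.

\begin{question}
Let $R$ be any finitely generated commutative $K$-algebra. If $D(R)$ is left or
right Noetherian, must it be finitely generated?
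\end{question}

\end{document}
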